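\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Cx}{\mathcal{C}}
\newcommand{\catI}{\mathcal{I}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\elt}[1]{\mathbb{E}(#1)}
\newcommand{\sect}{\rightsquigarrow}
\newcommand{\sectby}[1]{\overset{#1}{\rightsquigarrow}}
\newcommand{\So}{\textbf{\upshape S}}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\newcommand{\minihead}[1]{\subsubsection*{#1}}
\DeclareMathOperator*{\colim}{colim}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Self-similarity by successive approximation}
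\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leinster proved that a system of recursive gluing equations has a universal
solution, among sets or among topological spaces, exactly when it satisfies an
explicit solvability condition, and he constructed that solution. We give a
shorter proof of the whole theorem. The map from a coalgebra to the solution is
found as the unique fixed point of an operator on a compact space of natural
transformations. This one argument gives existence, uniqueness and continuity
of the map, and it also yields Leinster's recognition theorem.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Take a set $X$ with two distinct marked points, its left and right ends. Join
two copies of $X$ in a row, and suppose that we have an end-preserving map $\xi$
from $X$ to the result. A theorem of Freyd~\cite{Fre} says that exactly one
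end-preserving function $h\colon X \to [0,1]$ satisfies
\[
h(x) =
\begin{cases}
h(y)/2 & \text{if $\xi(x)$ is the point $y$ of the first copy,}\\
(1+h(y))/2 & \text{if $\xi(x)$ is the point $y$ of the second copy.}
\end{cases}
\]

There are two ways to find $h$. One is to follow $x$ under repeated application
of $\xi$ and record a binary digit at each step. The digits are sometimes
ambiguous, and the ambiguity must be shown to be harmless. The other is to guess
any end-preserving function, substitute it into the right-hand side to get a
better one, and repeat. Now there are no choices to reconcile. All we need is a
first guess, which exists because the two ends of $X$ are distinct.

Leinster~\cite{Lei} extended Freyd's theorem to general systems of gluing
equations. His main theorem (Theorem~\ref{thm:main} below) determines which
systems have a universal solution, and describes it. His proof generalizes the
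first method. Here we show that the second works in the same generality, even
though no metric or contraction constant is given.

The observation that makes this possible concerns the first guess. A guess is a
natural transformation from a coalgebra $X$ to a compact Hausdorff candidate
$J$. Distinctness of the ends becomes a condition called nondegeneracy, and it
makes the set of all guesses a product of \emph{cofiltered} limits of nonempty
compact Hausdorff spaces. So the guesses form a nonempty compact space.
Substitution shrinks this space to a point, and the map that remains has a
closed graph. This is Theorem~\ref{thm:approx}. It settles the universal
property for sets and for spaces together, and leaves only some direct checks on
Leinster's candidate~(\S\ref{sec:construction}).

The proof therefore does without the following parts of~\cite{Lei}:
\begin{itemize}
\item the essential uniqueness of resolutions and the double complex argument
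(5.2, 7.11), which give existence and uniqueness of the map there;
\item the theory of distance in a limit of categories (7.2, 7.3);
\item the analysis of basic closed sets and their inverse images (8.4, 8.9),
which gives continuity there;
\item the second construction of the map, made for the recognition theorem
(9.6 and the proof of 9.4).
\end{itemize}
The proof that the solvability condition is necessary also reduces to a direct
argument (Appendix~\ref{app:solv}). No result of~\cite{Lei} is assumed.

\paragraph*{Related work}
The definitions, the functor $I$, and the statements of
Theorems~\ref{thm:main} and~\ref{thm:recognition} are Leinster's. So are several
ingredients that we keep and reprove: the closedness of coprojections and of
what we call cells \cite[5.6, 8.10]{Lei}, the separation property of $I$
\cite[8.1]{Lei}, the use of K\"onig's Lemma to build cones of complexes
\cite[7.4]{Lei}, and the coalgebras used in Appendix~\ref{app:solv}. The closest
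precursor of Theorem~\ref{thm:approx} is the proof of his recognition theorem.
That proof also finds a map by compactness, but it does so one element at a
time, verifies naturality afterwards, and obtains continuity from the main
theorem.

Karazeris, Matzaris and Velebil~\cite{KMV} adapted the set-theoretic part of
Leinster's construction to finitely accessible categories. We borrow from them
the description of $I$ as a colimit of representables, which makes its
nondegeneracy immediate. The facts about nondegenerate $\Set$-valued functors
in~\S\ref{sec:nondegen} are classical; see~\cite{ABLR}.

Applying Banach's theorem to a space of maps is a standard device in the theory
of corecursive algebras~\cite{AMM}, and it is the model for our argument. Metric
treatments of self-similar spaces include those of Hasuo, Jacobs and
Niqui~\cite{HJN} for iterated function systems, Noquez and Moss~\cite{NM} for
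the Sierpi\'nski carpet, and Ratnayake and Manokaran~\cite{RM} for gluing at
finitely many points. Each concerns a special class of systems with metric data.

\paragraph*{Notation and terminology}
For functors $X\colon \A \to \Set$ and $Y\colon \A^\op \to \Set$, we abbreviate
$(Xg)(x)$ to $gx$ and $(Yg)(y)$ to $yg$. The category of elements $\elt{X}$ has
objects $(a,x)$ with $x \in X(a)$, and an arrow $(a,x) \to (a',gx)$ for each
$g\colon a \to a'$. A \demph{span} is a diagram
$\cdot \leftarrow \cdot \to \cdot$, and a \demph{cospan} is a diagram
$\cdot \to \cdot \leftarrow \cdot$. Objects of $\Top$ are arbitrary spaces, and
`compact' does not include `Hausdorff'.

Besides the Yoneda Lemma, we use the following textbook
facts~\cite{Bor,Bou}.
\begin{description}
\item[F1] In $\Set$, filtered colimits commute with finite limits, and sums
commute with connected limits. Two elements of a filtered diagram have the same
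image in the colimit just when they become equal at some stage of the diagram.
\item[F2] A limit of compact Hausdorff spaces is compact Hausdorff. It is
nonempty if the spaces are nonempty and the diagram is cofiltered. (Apply
Tychonoff's theorem and the finite intersection property. For a sequence of
finite sets, this is K\"onig's Lemma.)
\item[F3] A function with closed graph and compact codomain is continuous. A
continuous bijection from a compact space to a Hausdorff space is a
homeomorphism. A second countable compact Hausdorff space is metrizable.
\end{description}


\section{Equational systems}
\label{sec:systems}

We recall the language of~\cite{Lei}.

\minihead{Systems and their solutions}

Let $\A$ be a small category. Given $Y\colon \A^\op \to \Set$ and a functor $X$
from $\A$ to $\Set$ or $\Top$, put
\[
Y \otimes X = \Bigl( \sum_{b \in \A} Y(b) \times X(b) \Bigr) \Big/ \sim,
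\]
where $\sim$ is generated by $(yg,x) \sim (y,gx)$. The class of $(y,x)$ is
written $y \otimes x$. In the topological case, each $Y(b)$ is discrete and
$Y \otimes X$ has the quotient topology. The tensor product preserves colimits
in each variable, and $\A(-,a) \otimes X \cong X(a)$ and
$Y \otimes \A(a,-) \cong Y(a)$.

\begin{defn}
A functor $X\colon \A \to \Set$ is \demph{nondegenerate} if
$Y \mapsto Y \otimes X$ preserves finite connected limits. A functor
$X\colon \A \to \Top$ is nondegenerate if its underlying $\Set$-valued functor
is nondegenerate and every $Xg$ is a closed map.
\end{defn}

A \demph{module} on $\A$ is a functor $M\colon \A^\op \times \A \to \Set$. We
call $m \in M(b,a)$ a \demph{sector}, write $m\colon b \sect a$, and denote the
two actions of $\A$ by $fm$ and $mg$. Define $M \otimes X$ by
$(M \otimes X)(a) = M(-,a) \otimes X$.

\begin{defn}
The pair $(\A,M)$ is an \demph{equational system} if every functor $M(b,-)$ is
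nondegenerate and $M$ is \demph{finite}, meaning that only finitely many
diagrams $c \to b \sect a$ end at any given object $a$.

A \demph{coalgebra}, in $\Set$ or in $\Top$, is a nondegenerate functor $X$ with
a natural transformation $\xi\colon X \to M \otimes X$. It is a \demph{fixed
point} if $\xi$ is an isomorphism. A map $(X,\xi) \to (X',\xi')$ is a natural
transformation $h$ with $\xi' h = (M \otimes h)\xi$. A \demph{universal
solution} is a terminal coalgebra.
\end{defn}

\begin{example}[Interval]
Let $\A = (0 \rightrightarrows 1)$, thought of as a point included at either end
of a segment. Let $M(1,1)$ consist of the two halves of $[0,1]$, and $M(0,1)$ of
their three endpoints; let $M(0,0)$ be a singleton and $M(1,0)$ be empty. With
the evident actions, $M \otimes -$ joins two copies in a row, as in the
Introduction.
\end{example}

From now on, $(\A,M)$ is a fixed equational system.

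\minihead{Complexes}

A \demph{complex} ending at $a_0$ is an infinite chain of sectors
\[
\alpha = \bigl( \cdots \sectby{m_3} a_2 \sectby{m_2} a_1 \sectby{m_1} a_0 \bigr).
\]
A map $f\colon \alpha \to \alpha'$ is a sequence of arrows
$f_n\colon a_n \to a'_n$ $(n \geq 0)$ with $f_{n-1} m_n = m'_n f_n$ for all
$n \geq 1$. This defines a category $\Cx$. A diagram $D$ in $\Cx$ has, at each
level $n$, an underlying diagram $D_n$ in $\A$. We use three operations on
complexes:
\begin{itemize}
\item $\sigma\alpha$ is $\alpha$ with $m_1$ and $a_0$ deleted, which defines a
functor $\sigma\colon \Cx \to \Cx$;
\item for $m\colon a_0 \sect a$, the complex $m * \alpha$ is $\alpha$ prolonged
by $m$;
\item for $g\colon a_0 \to a$, the complex $g\alpha$ is $\alpha$ with $m_1$
replaced by $gm_1$.
\end{itemize}

Let $P_n(a)$ be the finite set of \demph{paths}
$a_n \sectby{m_n} \cdots \sectby{m_1} a_0 = a$. We write such a path as
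$p = (m_1,\ldots,m_n)$, and write $\alpha|n$ for the path formed by the first
$n$ sectors of a complex $\alpha$. The set of complexes ending at $a$ is
\[
C(a) = \lim_n P_n(a).
\]
As a limit of finite discrete spaces, it is compact. It is metrized by
$d(\alpha,\alpha') = 2^{-n}$, where $n$ is least with
$\alpha|n \neq \alpha'|n$. The operations $m * -$ and $\alpha \mapsto g\alpha$
are continuous, and $C(a)$ is the topological sum of the copies $m * C(b)$ of
$C(b)$, over all $m\colon b \sect a$.


\section{Summary of results}
\label{sec:summary}

Leinster's solvability condition is:
\begin{description}
\item[\So] for every cospan or parallel pair $D$ in $\Cx$, the diagram $D_0$
admits a cone in $\A$.
\end{description}

His candidate for the universal solution is as follows. Let $\catI(a)$ be the
subcategory of $\Cx$ consisting of the complexes ending at $a$ and the maps $f$
with $f_0 = 1_a$. Let $I(a)$ be its set of connected components, and write
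\[
\pi\colon C(a) \to I(a), \qquad \alpha \mapsto [\alpha].
\]
An arrow $g\colon a \to a'$ induces a functor $\catI(a) \to \catI(a')$, so the
rule $g[\alpha] = [g\alpha]$ makes $I$ a functor. We give $I(a)$ the quotient
topology. For $p \in P_n(a)$, put $V_p = \{ [\alpha] : \alpha|n = p \}$.

The theorem to be proved combines Theorems~7.12, 8.11 and~B.1 of~\cite{Lei}.

\begin{thm}[Leinster]
\label{thm:main}
For an equational system $(\A,M)$, the following are equivalent:
\begin{enumerate}
\item condition \So\ holds;
\item there is a universal solution in $\Top$;
\item there is a universal solution in $\Set$.
\end{enumerate}
When they hold, the formula $\iota[m * \beta] = m \otimes [\beta]$ makes
$(I,\iota)$ the universal solution in $\Top$, and its underlying coalgebra is
the universal solution in $\Set$. Each $I(a)$ is then compact and metrizable,
and its topology is the coarsest in which all the sets $V_p$ are closed.
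\end{thm}

After some preliminaries~(\S\ref{sec:nondegen}), we prove a criterion for a
fixed point to be universal~(\S\ref{sec:coalgs}), and check that $I$ meets it
when \So\ holds~(\S\ref{sec:construction}). The necessity of \So\ is proved in
Appendix~\ref{app:solv}. The recognition theorem~(\S\ref{sec:recognition}) is a
by-product, and is not needed for Theorem~\ref{thm:main}.


\section{Nondegeneracy}
\label{sec:nondegen}

Call a small category \demph{componentwise cofiltered} if every cospan and every
parallel pair in it admits a cone.

\begin{lemma}[Colimits]
\label{lemma:colimits}
Let $\B$ be componentwise cofiltered. Then:
\begin{enumerate}
\item each connected component of $\B$ is cofiltered;
\item colimits over $\B^\op$ commute with finite connected limits in $\Set$;
\item for $F\colon \B^\op \to \Set$, elements $u \in F(b)$ and $u' \in F(b')$
have the same image in $\colim F$ if and only if $ug = u'g'$ for some span
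$b \xleftarrow{g} c \xrightarrow{g'} b'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since cospans admit cones, being joined by a span is an equivalence relation on
objects. So any two objects of one component are joined by a span, and (a)
follows. A colimit over $\B^\op$ is therefore a sum of filtered colimits, and
\textbf{F1} gives (b) and~(c).
\end{proof}

\begin{lemma}[Cones of elements]
\label{lemma:elements}
If $X\colon \A \to \Set$ is nondegenerate then $\elt{X}$ is componentwise
cofiltered.
\end{lemma}

\begin{proof}
Take a cospan or parallel pair in $\elt{X}$, with objects $(a^k,x^k)$. The
presheaf $Y = \lim_k \A(-,a^k)$ consists of the cones on the underlying diagram
in $\A$. By nondegeneracy, the map
\[
Y \otimes X \to \lim_k X(a^k), \qquad (g^k)_k \otimes z \mapsto (g^k z)_k
\]
is bijective. A preimage of $(x^k)_k$ gives a cone in $\elt{X}$.
\end{proof}

\begin{lemma}[Closed coprojections]
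\label{lemma:coprojections}
If $X\colon \A \to \Top$ is nondegenerate then
$m \otimes -\colon X(b) \to (M \otimes X)(a)$ is a closed map for every
$m\colon b \sect a$.
\end{lemma}

\begin{proof}
The set $(M \otimes X)(a)$ is the colimit of $(c,z) \mapsto M(c,a)$ over
$\elt{X}^\op$. Let $F \subseteq X(b)$ be closed and let $m'\colon b' \sect a$.
By Lemmas~\ref{lemma:elements} and~\ref{lemma:colimits}(c),
\[
\{ x' \in X(b') : m' \otimes x' \in m \otimes F \}
= \bigcup (Xg')\bigl( (Xg)^{-1} F \bigr),
\]
where the union is over the spans $b \xleftarrow{g} c \xrightarrow{g'} b'$ with
$mg = m'g'$. There are finitely many of these, since $M$ is finite, and each
contributes a closed set. As $m'$ was arbitrary, $m \otimes F$ is closed in the
quotient topology.
\end{proof}

The next result confirms that our coalgebras are coalgebras for an endofunctor,
as they are in~\cite{Lei}.

\begin{cor}[Endofunctor]
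If $X$ is nondegenerate, with values in $\Set$ or $\Top$, then so is
$M \otimes X$.
\end{cor}

\begin{proof}
Write $Y \otimes M$ for the presheaf $b \mapsto Y \otimes M(b,-)$. Then
$Y \otimes (M \otimes X) \cong (Y \otimes M) \otimes X$, and both $- \otimes M$
and $- \otimes X$ preserve finite connected limits. In the topological case, the
image of a closed set $F \subseteq (M \otimes X)(a)$ under $g\colon a \to a'$ is
the finite union $\bigcup_m gm \otimes (m \otimes -)^{-1}F$, which is closed by
Lemma~\ref{lemma:coprojections}.
\end{proof}


\section{Coalgebras}
\label{sec:coalgs}

Condition \So\ is not assumed in this section.

\minihead{Cells}

Let $(X,\xi)$ be a coalgebra. For each path $p \in P_n(a)$, define a subset
$X_p \subseteq X(a)$, called an \demph{$n$-cell}, by taking $X_p = X(a)$ when
$n = 0$ and
\[
X_{(m_1,\ldots,m_n)} = \xi_a^{-1}\bigl( m_1 \otimes X_{(m_2,\ldots,m_n)} \bigr)
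\]
when $n \geq 1$. For example, the $n$-cells of $[0,1]$ are the dyadic intervals
of length $2^{-n}$ and their endpoints.

Every element of $(M \otimes X)(a)$ has the form $m \otimes y$. So by induction,
the $n$-cells form a finite cover of $X(a)$. Another induction gives
$X_{(m_1,\ldots,m_{n+1})} \subseteq X_{(m_1,\ldots,m_n)}$. For a coalgebra in
$\Top$, induction and Lemma~\ref{lemma:coprojections} show that \emph{every cell
is closed}.

Starting from $x = x_0 \in X(a)$, we may successively choose expressions
$\xi(x_{n-1}) = m_n \otimes x_n$. The sectors $m_n$ form a complex
$\alpha \in C(a)$, along which $x$ is said to be \demph{resolved}. Then
$x \in X_{\alpha|n}$ for all $n$.

\begin{defn}
A fixed point $(J,\gamma)$ in $\Top$ is
\begin{itemize}
\item \demph{compact} if every $J(a)$ is compact;
\item \demph{occupied} if $J(a) \neq \emptyset$ whenever $C(a) \neq \emptyset$;
\item \demph{separated} if, for each $a$, any two points of $J(a)$ that lie in a
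common $n$-cell for every $n$ are equal.
\end{itemize}
\end{defn}

\begin{lemma}[Topology from cells]
\label{lemma:topology}
Let $(J,\gamma)$ be a compact separated fixed point. Then each $J(a)$ is
metrizable, and its topology is the coarsest in which all cells are closed.
\end{lemma}

\begin{proof}
Let $\tau$ be that coarsest topology. It is second countable, as there are
countably many cells. Given $t \neq t'$, choose $n$ such that no $n$-cell
contains both. Let $U$ be the complement of the union of the $n$-cells not
containing $t$, and define $U'$ likewise for $t'$. These are $\tau$-open
neighbourhoods of $t$ and $t'$. They are disjoint, since an $n$-cell through a
point of $U \cap U'$ would contain both $t$ and $t'$. So $\tau$ is Hausdorff. It
is contained in the given compact topology, and \textbf{F3} finishes the proof.
\end{proof}

\minihead{The space of guesses}

Here is the central argument.

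\begin{thm}[Successive approximation]
\label{thm:approx}
A compact, occupied, separated fixed point $(J,\gamma)$ is a universal solution
in $\Top$, and its underlying coalgebra is a universal solution in $\Set$. The
unique map $h$ from a coalgebra $X$ to $J$ satisfies $h(X_p) \subseteq J_p$ for
every path $p$.
\end{thm}

\begin{proof}
Let $(X,\xi)$ be a coalgebra in $\Set$. The set of all natural transformations
$X \to J$ is
\[
N = \lim_{(a,x) \in \elt{X}} J(a).
\]
Give it the limit topology, that of pointwise convergence. Each $J(a)$ in this
diagram is compact Hausdorff by Lemma~\ref{lemma:topology}. It is also nonempty,
because $x$ can be resolved along some complex and $J$ is occupied. The
components of $\elt{X}$ are cofiltered, by Lemmas~\ref{lemma:elements}
and~\ref{lemma:colimits}(a), so $N$ is a product of cofiltered limits. By
\textbf{F2}, $N$ is a nonempty compact Hausdorff space.

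The coalgebra maps $X \to J$ are precisely the fixed points of the operator
\[
\Phi\colon N \to N, \qquad \Phi h = \gamma^{-1} \circ (M \otimes h) \circ \xi.
\]
Explicitly,
\begin{equation}
\label{eq:Phi}
(\Phi h)(x) = \gamma^{-1}\bigl( m \otimes h(y) \bigr)
\qquad \text{whenever } \xi(x) = m \otimes y.
\end{equation}
Each coordinate of $\Phi h$ is thus a continuous function of one coordinate of
$h$, so $\Phi$ is continuous. Comparing~\eqref{eq:Phi} with the definition of
cells gives, by induction on $n$,
\begin{equation}
\label{eq:cells}
(\Phi^n h)(X_p) \subseteq J_p
\qquad (h \in N,\ p \in P_n(a)).
\end{equation}

\medskip\noindent\textbf{Existence and uniqueness}\quad
The sets $\Phi^n N$ are nonempty, closed and decreasing, so their intersection
$K$ is nonempty. Let $h,h' \in K$ and $x \in X(a)$. For each $n$, the point $x$
lies in some $n$-cell $X_p$, and then $h(x), h'(x) \in J_p$
by~\eqref{eq:cells}. Since $J$ is separated, $h(x) = h'(x)$. Hence $K$ has just
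one element, $h$. It is fixed by $\Phi$ because $\Phi K \subseteq K$, and it is
the only fixed point because every fixed point lies in $K$.
By~\eqref{eq:cells}, $h(X_p) \subseteq J_p$ for all $p$.

\medskip\noindent\textbf{Continuity}\quad
Suppose now that $(X,\xi)$ is a coalgebra in $\Top$. The graph of $h_a$ is
contained in the closed set
\[
\bigcap_{n \geq 0} \ \bigcup_{p \in P_n(a)} X_p \times J_p
\ \subseteq\ X(a) \times J(a).
\]
Conversely, if $(x,t)$ belongs to this set then $h(x)$ and $t$ lie in a common
$n$-cell for every $n$, so $t = h(x)$. Thus $h_a$ has closed graph, and is
continuous by~\textbf{F3}.
\end{proof}


\section{Construction of the universal solution}
\label{sec:construction}

Throughout this section, assume \So. We check that $I$ satisfies the hypotheses
of Theorem~\ref{thm:approx}.

\minihead{$I$ is nondegenerate}

\begin{propn}[Cones of complexes]
\label{propn:cones}
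$\Cx$ is componentwise cofiltered.
\end{propn}

\begin{proof}
Let $D$ be a cospan or parallel pair in $\Cx$, and write
$m^k_n\colon a^k_n \sect a^k_{n-1}$ for the sectors of its $k$th object. Let
$\Gamma_n$ be the set of cones on $D_n$. It is nonempty, by \So\ applied to
$\sigma^n D$. For $n \geq 1$ it is finite, because each leg of a cone gives a
diagram $c \to a^k_n \sect a^k_{n-1}$ and $M$ is finite.

Let $n \geq 1$ and $(g^k\colon c \to a^k_n)_k \in \Gamma_n$. The sectors
$m^k_n g^k$ lift $D_{n-1}$ to a diagram in $\elt{M(c,-)}$, which has a cone by
Lemma~\ref{lemma:elements}. That is, there are a cone
$(e^k\colon c' \to a^k_{n-1})_k \in \Gamma_{n-1}$ and a sector
$q\colon c \sect c'$ with
\begin{equation}
\label{eq:cone}
e^k q = m^k_n g^k \qquad \text{for all } k.
\end{equation}
Making one such choice for each element of $\Gamma_n$ defines a function
$\Gamma_n \to \Gamma_{n-1}$. By \textbf{F2}, the sequence
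$\cdots \to \Gamma_2 \to \Gamma_1$ has nonempty limit. An element of the limit,
together with its image in $\Gamma_0$, gives a cone at every level. The chosen
sectors $q$ join their vertices into a complex, and by~\eqref{eq:cone} their
legs are maps of complexes. This is a cone on $D$.
\end{proof}

\begin{propn}[Nondegeneracy and spans]
\label{propn:nondegen}
The functor $I\colon \A \to \Set$ is nondegenerate. Two complexes in $C(a)$ have
the same class in $I(a)$ if and only if they are joined by a span in $\catI(a)$.
\end{propn}

\begin{proof}
A map $f\colon \alpha \to \beta$ in $\Cx$ factors as
\begin{equation}
\label{eq:factor}
\alpha \xrightarrow{(f_0,1,1,\ldots)} f_0\alpha
\xrightarrow{(1,f_1,f_2,\ldots)} \beta,
\end{equation}
and so $f_0[\alpha] = [\beta]$. Let $Z\colon \A \to \Set$, and consider families
of elements $z_\alpha \in Z(a_0)$ indexed by the complexes $\alpha$. Such a
family defines a natural transformation $I \to Z$ exactly when
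$f_0 z_\alpha = z_\beta$ for all $f\colon \alpha \to \beta$. Indeed, for maps
with $f_0 = 1$ this equation says that $z_\alpha$ depends only on $[\alpha]$,
and for maps $(g,1,1,\ldots)\colon \alpha \to g\alpha$ it is naturality. By the
Yoneda Lemma, therefore,
\begin{equation}
\label{eq:colimit}
I \cong \colim_{\alpha \in \Cx^\op} \A(a_0,-),
\end{equation}
with $[\alpha]$ the image of $1_{a_0}$ at the index $\alpha$.

It follows that $Y \otimes I \cong \colim_\alpha Y(a_0)$, naturally in $Y$. By
Proposition~\ref{propn:cones} and Lemma~\ref{lemma:colimits}(b), this preserves
finite connected limits.

Suppose that $[\alpha] = [\alpha']$ in $I(a)$. Evaluating~\eqref{eq:colimit} at
$a$ and applying Lemma~\ref{lemma:colimits}(c) gives a span
$\alpha \xleftarrow{f} \beta \xrightarrow{f'} \alpha'$ in $\Cx$ with
$f_0 = f'_0$. By~\eqref{eq:factor}, we obtain a span
$\alpha \leftarrow f_0\beta \to \alpha'$ in $\catI(a)$. The converse is
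immediate.
\end{proof}

\minihead{$I$ is a fixed point in $\Top$}

Spans of complexes, like complexes themselves, form a compact space. This
supplies all the control we need over the quotient topology.

\begin{lemma}[Closed quotient]
\label{lemma:closed}
The map $\pi\colon C(a) \to I(a)$ is closed.
\end{lemma}

\begin{proof}
Let $S(a)$ be the set of spans in $\catI(a)$. Truncated at level $n$, a span
consists of three paths in $P_n(a)$ and two arrows of $\A$ at each of the levels
$1,\ldots,n$. Each arrow is followed by a sector of one of the paths, so by
finiteness of $M$ there are only finitely many such truncated diagrams. Thus
$S(a)$ is the limit of a sequence of finite sets. In the limit topology it is
compact, and the maps $l,r\colon S(a) \to C(a)$ taking a span to its two ends
are continuous. For closed $F \subseteq C(a)$,
Proposition~\ref{propn:nondegen} gives
\[
\pi^{-1}(\pi F) = r(l^{-1}F).
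\]
This set is compact, hence closed. So $\pi F$ is closed.
\end{proof}

\begin{propn}[Fixed point]
\label{propn:fixed}
The formula $\iota[m * \beta] = m \otimes [\beta]$ makes $(I,\iota)$ a fixed
point in $\Top$.
\end{propn}

\begin{proof}
For $g\colon a \to a'$, the map $Ig$ is induced by the continuous map
$\alpha \mapsto g\alpha$, so is continuous. It sends a closed set $F$ to the
image under $\pi$ of the compact set $g(\pi^{-1}F)$, so it is closed by
Lemma~\ref{lemma:closed}. With Proposition~\ref{propn:nondegen}, this shows that
$I\colon \A \to \Top$ is nondegenerate.

A map $m * \beta \to m' * \beta'$ in $\catI(a)$ is the same thing as a map
$f\colon \beta \to \beta'$ in $\Cx$ with $m = m'f_0$. Given such a map,
\[
m \otimes [\beta] = m' \otimes f_0[\beta] = m' \otimes [\beta'],
\]
so $\iota$ is well defined. In the other direction, the case $f_0 = 1$ shows
that $[m * \beta]$ depends only on $m$ and $[\beta]$, and the case
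$f = (g,1,1,\ldots)$ shows that $[(m'g) * \beta] = [m' * (g\beta)]$. So
$m \otimes [\beta] \mapsto [m * \beta]$ is a well-defined inverse to $\iota$.
Naturality follows from $g(m * \beta) = (gm) * \beta$.

Finally, both $I(a)$ and $(M \otimes I)(a)$ carry the quotient topology from
\[
C(a) \cong \sum_{m\colon b \sect a} C(b),
\]
the latter by way of $\sum_m I(b)$. The bijection $\iota_a$ commutes with the
two quotient maps, so it is a homeomorphism.
\end{proof}

\minihead{$I$ is the universal solution}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming \So]
The fixed point $(I,\iota)$ is compact and occupied, since $I(a)$ is a quotient
of $C(a)$. The formula for $\iota$ shows, by induction on the length of $p$,
that its cells are $I_p = V_p$.

To see that it is separated, take $t \neq t'$ in $I(a)$. Points of $I(a)$ are
closed by Lemma~\ref{lemma:closed}, so $\pi^{-1}(t)$ and $\pi^{-1}(t')$ are
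disjoint closed subsets of the compact metric space $C(a)$. They are therefore
at distance at least $2^{-n}$ for some $n$. Then no complex in the first shares
its first $n$ sectors with a complex in the second. In other words, no $n$-cell
contains both $t$ and $t'$.

By Theorem~\ref{thm:approx}, $(I,\iota)$ is the universal solution in $\Top$ and
in $\Set$. Lemma~\ref{lemma:topology} gives the assertions about its topology.
\end{proof}

We also recover Leinster's formula for the unique map $h\colon X \to I$. If $x$
is resolved along $\alpha$, then $h(x)$ and $[\alpha]$ both lie in
$I_{\alpha|n}$ for every $n$, so $h(x) = [\alpha]$. That $[\alpha]$ does not
depend on the choice of resolution is now a consequence of the theorem.


\section{Recognizing the universal solution}
\label{sec:recognition}

The Precise Recognition Theorem \cite[9.4]{Lei} follows with little further
work.

\begin{thm}[Leinster]
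\label{thm:recognition}
For a fixed point $(J,\gamma)$ in $\Top$, the following are equivalent:
\begin{enumerate}
\item $(J,\gamma)$ is a universal solution in $\Top$;
\item $J$ is compact and occupied, and each $J(a)$ has a compatible metric such
that for every $\varepsilon > 0$, there is an $n$ for which all $n$-cells have
diameter at most $\varepsilon$;
\item $J$ is compact and occupied, and $\bigcap_n J_{\alpha|n}$ has at most one
point for every complex $\alpha$.
\end{enumerate}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). By Theorem~\ref{thm:main}, \So\ holds and $J \cong I$. So
$J$ is compact, occupied and separated, and $J(a)$ has a compatible metric $d$.
The closed sets $\bigcup_{p \in P_n(a)} J_p \times J_p$ decrease with $n$, and
their intersection is the diagonal. Hence one of them misses the compact set
$\{ (t,t') : d(t,t') \geq \varepsilon \}$.

(b)$\Rightarrow$(c) is immediate.

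(c)$\Rightarrow$(a). Suppose that $t,t' \in J(a)$ lie in a common $n$-cell for
every $n$. The nonempty finite sets $\{ p \in P_n(a) : t,t' \in J_p \}$ form an
inverse sequence under truncation. By \textbf{F2}, there is a complex $\alpha$
with $t,t' \in \bigcap_n J_{\alpha|n}$, whence $t = t'$. So $J$ is separated,
and Theorem~\ref{thm:approx} applies.
\end{proof}


\appendix

\section{Appendix: Solvability}
\label{app:solv}

It remains to show that each of (b) and (c) in Theorem~\ref{thm:main} implies
\So. One argument covers both, and of the results above it uses only
Lemma~\ref{lemma:elements}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, necessity of \So]
Let $(J,\gamma)$ be a universal solution in $\Set$ or in $\Top$. For a complex
$\alpha$, let
\[
H^\alpha = \sum_{n \geq 0} \A(a_n,-)
\]
be the functor freely generated by elements $e_n \in H^\alpha(a_n)$. In the
topological case, give its values the discrete topology. It is nondegenerate by
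\textbf{F1}, since $Y \otimes H^\alpha \cong \sum_n Y(a_n)$. Make it a coalgebra
by $e_n \mapsto m_{n+1} \otimes e_{n+1}$. Let $u^\alpha\colon H^\alpha \to J$ be
the unique coalgebra map, and put $t_\alpha = u^\alpha(e_0) \in J(a_0)$.

A map $f\colon \alpha \to \alpha'$ in $\Cx$ induces a natural transformation
$f^*\colon H^{\alpha'} \to H^\alpha$, with $f^*(e'_n) = f_n e_n$. This is a map
of coalgebras, because
\[
f_n m_{n+1} \otimes e_{n+1}
= m'_{n+1} f_{n+1} \otimes e_{n+1}
= m'_{n+1} \otimes f_{n+1} e_{n+1}.
\]
Terminality gives $u^{\alpha'} = u^\alpha f^*$, and so
$t_{\alpha'} = f_0 t_\alpha$. Hence $\alpha \mapsto (a_0,t_\alpha)$,
$f \mapsto f_0$ defines a functor $\Cx \to \elt{J}$.

Now let $D$ be a cospan or parallel pair in $\Cx$. Its image in $\elt{J}$ has a
cone, by Lemma~\ref{lemma:elements}. Projecting to $\A$ gives a cone on $D_0$.
\end{proof}


\begin{thebibliography}{99}

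\bibitem{ABLR}
J.~Ad\'amek, F.~Borceux, S.~Lack, J.~Rosick\'y,
A classification of accessible categories,
\emph{Journal of Pure and Applied Algebra} 175 (2002), 7--30.

\bibitem{AMM}
J.~Ad\'amek, S.~Milius, L.~S.~Moss,
\emph{Initial Algebras and Terminal Coalgebras: The Theory of Fixed Points of
Functors}, Cambridge University Press, 2025.

\bibitem{Bor}
F.~Borceux,
\emph{Handbook of Categorical Algebra 1}, Cambridge University Press, 1994.

\bibitem{Bou}
N.~Bourbaki,
\emph{General Topology}, Parts 1 and 2, Hermann and Addison-Wesley, 1966.

\bibitem{Fre}
P.~Freyd,
Algebraic real analysis,
\emph{Theory and Applications of Categories} 20 (2008), 215--306.

\bibitem{HJN}
I.~Hasuo, B.~Jacobs, M.~Niqui,
Coalgebraic representation theory of fractals,
\emph{Electronic Notes in Theoretical Computer Science} 265 (2010), 351--368.

\bibitem{KMV}
P.~Karazeris, A.~Matzaris, J.~Velebil,
Final coalgebras in accessible categories,
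arXiv:0905.4883, 2009.

\bibitem{Lei}
T.~Leinster,
A general theory of self-similarity,
\emph{Advances in Mathematics} 226 (2011), 2935--3017; arXiv:1010.4474.

\bibitem{NM}
V.~Noquez, L.~S.~Moss,
The Sierpinski carpet as a final coalgebra,
arXiv:2110.06404, 2021.

\bibitem{RM}
J.~Ratnayake, A.~Manokaran,
Presenting point-glued self-similar objects as final coalgebras in metric spaces
via completion: a categorical Hutchinson theorem,
arXiv:2611.07584, 2026.

\end{thebibliography}

\end{document}
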